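\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}

\title[Tree actions of finitely presented pro-$p$ groups]{Hausdorff dimension of tree actions of finitely presented pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

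\begin{document}

\begin{abstract}
Boston proposed that the Galois groups of infinite unramified pro-$p$ extensions of number fields should act on rooted trees with images of positive Hausdorff dimension. We prove that a pro-$p$ group with $d$ generators and $r\geq d$ Haar-random relators almost surely has no such action on any regular rooted tree, and that this statement is false for $r\leq d-2$. The random Schur $\sigma$-groups used by Boston, Bush and Hajir to model $p$-class field towers also have no such action almost surely. For every $p$, we obtain infinite unramified pro-$p$ extensions whose Galois groups are finitely presented and Golod--Shafarevich, and have only zero-dimensional actions. The proofs rest on a count of large subgroups of iterated wreath products.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question: when does a finitely presented pro-$p$ group act on a rooted tree with an image of positive Hausdorff dimension? We show that the answer is almost never, as soon as there are at least as many relators as generators. This applies to the random presentations in the non-abelian Cohen--Lenstra heuristics for quadratic fields. It also shows that the Golod--Shafarevich inequality, which is the standard reason for a class field tower to be infinite, does not produce positive-dimensional actions, even for finitely presented Galois groups.

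Obstructions to positive dimension were previously found for groups of special structure: for solvable groups by Ab\'ert and Vir\'ag \cite{AV}, and for linear groups over pro-$p$ domains and certain just-infinite branch groups by Fari\~na-Asategui; see \cite{FA} and the references there. A Golod--Shafarevich group has a great variety of infinite quotients \cite{Ers}, and we have to exclude all of them with a fixed finite number of relators. We do this by counting.

\subsection{Large actions and unramified extensions}
Throughout, $p$ is a fixed prime. Homomorphisms of profinite groups are continuous, generation is topological, and $\ncl{w_1,\dots,w_r}$ denotes the closed normal subgroup generated by $w_1,\dots,w_r$.

Let $T$ be the rooted tree in which every vertex has $q\geq2$ children. For a group $H$ acting on $T$, write $H(n)$ for the permutation group induced on the $n$-th level. By \cite{BS}, the Hausdorff dimension of a closed subgroup $H\subset\Aut(T)$ equals
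\[
\liminf_{n\to\infty}\frac{\log|H(n)|}{\log|\Aut(T)(n)|}.
\]

\begin{defn}
A \emph{large action} of a profinite group $G$ is a homomorphism $G\to\Aut(T)$, for some $q\geq 2$, whose image has positive Hausdorff dimension. Equivalently, $\liminf q^{-n}\log|G(n)|>0$.
\end{defn}

We require neither faithfulness nor transitivity on levels. Thus, if $G$ has no large action, then neither has any quotient of $G$.

The Fontaine--Mazur conjecture predicts that the Galois group of an unramified pro-$p$ extension of a number field has only finite images in $\mathrm{GL}_n(\mathbb Z_p)$. Boston \cite{Bos00} suggested studying these groups through actions on rooted trees; see also \cite{Bos07,BJ}. He conjectured that their just-infinite quotients are branch groups, and that a just-infinite pro-$p$ group is branch exactly when it has a positive-dimensional embedding in the automorphism group of the $p$-ary tree. Every infinite finitely generated pro-$p$ group has a just-infinite quotient, so the two conjectures together predict:
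\begin{enumerate}[label=(B)]
\item\label{B} The Galois group of an infinite unramified pro-$p$ extension of a number field has a large action.
\end{enumerate}

Fari\~na-Asategui \cite{FA} disproved the second conjecture. In the introduction to that paper, he retained the expectation that just-infinite unramified Galois groups have positive-dimensional embeddings, and pointed out that this would imply the unramified Fontaine--Mazur conjecture. On the other hand, Ershov and Jaikin-Zapirain \cite{EJ} had constructed just-infinite quotients of Golod--Shafarevich groups that are not branch. Together with the statement in \cite{FA} that such groups are zero-dimensional, this already conflicts with \ref{B} for specially constructed subextensions. That construction imposes an infinite sequence of relations. It does not decide \ref{B} for groups that resemble the Galois group of a \emph{maximal} unramified pro-$p$ extension, which we call a \emph{tower group}. There are two natural classes of such groups.

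The first consists of the finitely presented Golod--Shafarevich groups. A pro-$p$ group is \emph{Golod--Shafarevich} if it has a presentation with $d$ generators and a set of relators $\mathcal R$ such that
\begin{equation}\label{eq-GS}
1-d\tau+\sum_{w\in\mathcal R}\tau^{\deg w}<0\quad\text{for some }\tau\in(0,1),
\end{equation}
where $\deg$ is the degree in the Zassenhaus filtration of the free pro-$p$ group. Such a group is infinite. Tower groups are finitely presented, and for every $p$ some of them satisfy \eqref{eq-GS}; see \cite{GS,Ers}.

The second class consists of random groups. Let $p$ be odd, let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$, and let $\sigma$ be the automorphism of $F$ that inverts each $x_i$. For $s=(s_1,\dots,s_r)\in F^r$ put
\begin{equation}\label{eq-schur}
G_s:=F/\ncl{s_1^{-1}\sigma(s_1),\dots,s_r^{-1}\sigma(s_r)}.
\end{equation}
Boston, Bush and Hajir model the tower groups of quadratic fields of $p$-class rank $d$ by $G_s$, with the $s_j$ chosen independently according to the Haar measure of the Frattini subgroup $\Phi(F)$. They take $r=d$ for imaginary fields \cite{BBH1} and $r=d+1$ for real fields \cite{BBH2}. When $r=d\geq3$, all these groups are infinite \cite{KV}. Random presentations without an involution were studied by Liu and Wood \cite{LW}.

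\subsection{Main results}
We show that prediction \ref{B} fails in both classes.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a pro-$p$ group generated by $d$ elements, and let $r\geq d$. For Haar-almost every $(w_1,\dots,w_r)\in\Gamma^r$, the group $\Gamma/\ncl{w_1,\dots,w_r}$ has no large action.
\end{thm}

\begin{thm}\label{thm-schur}
Let $p$ be odd and $r\geq d$. For Haar-almost every $s\in F^r$, the group $G_s$ in \eqref{eq-schur} has no large action. In particular, the random groups of Boston, Bush and Hajir almost surely have no large action.
\end{thm}

A statement that holds almost everywhere also holds almost everywhere in each non-empty open set. So the relators may be required to lie in any given open subgroup. Cutting a tower by deep relators, in the manner of \cite{HMR}, we obtain the following.

\begin{cor}\label{cor-GS}
The following statements hold.
\begin{enumerate}[label=(\roman*),font=\normalfont]
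\item\label{cor-i} Every Golod--Shafarevich pro-$p$ group has a Golod--Shafarevich quotient, defined by finitely many additional relators, that has no large action.
\item\label{cor-ii} Let $K$ be a number field whose tower group is Golod--Shafarevich. Then $K$ has an infinite unramified pro-$p$ extension whose Galois group is finitely presented, is Golod--Shafarevich, and has no large action.
\end{enumerate}
\end{cor}

For example, \ref{cor-ii} applies to $p=2$ and $K=\mathbb Q(\sqrt{-3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$. Our last result shows that the number of relators in Theorem~\ref{thm-main} is within one of the best possible.

\begin{thm}\label{thm-few}
Let $F$ be the free pro-$p$ group of rank $d\geq2$. There is an open normal subgroup $N\subset F$ such that, for all $r\leq d-2$ and all $w_1,\dots,w_r\in N$, the group $F/\ncl{w_1,\dots,w_r}$ has a level-transitive large action on the $p$-ary tree.
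\end{thm}

\begin{rmk}
The difficulty in Theorem~\ref{thm-main} is that $r$ is fixed while the dimension to be excluded is arbitrarily small. Up to isomorphism, a $d$-generated pro-$p$ group has at most $p^{dm}$ transitive actions of degree $m$. An action with image of order $p^{\alpha m}$ satisfies $r$ random relators with probability $p^{-r\alpha m}$. These two facts exclude only $\alpha>d/r$. We need a count of actions in terms of the order of the image, and Theorem~\ref{thm-count} provides one for actions that are large at many levels.
\end{rmk}

\subsection{Directions for future work}
There are only countably many number fields, and all their tower groups could lie in the exceptional null sets. So our results do not decide \ref{B} for the full tower group of any particular field.

\begin{prob}
Find a number field whose tower group is infinite and has no large action.
\end{prob}

The relators of tamely ramified Galois groups have the form $y_ix_iy_i^{-1}x_i^{-q_i}$; see \cite{BE} for a random model. They are satisfied with higher probability than Haar-random relators, and our estimates do not cover them.

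\begin{prob}
Does Theorem~\ref{thm-main} hold for random tame presentations? Does it hold for $r=d-1$?
\end{prob}

\subsection{Organization of the paper}
In Section~\ref{sec-rich} we define rich subgroups of iterated wreath products and extract them from large actions. Section~\ref{sec-modules} describes their permutation modules and point stabilizers. We count rich subgroups in Section~\ref{sec-count}. Theorems~\ref{thm-main} and \ref{thm-schur} and Corollary~\ref{cor-GS} are proved in Section~\ref{sec-random}, and Theorem~\ref{thm-few} in Section~\ref{sec-few}.

\section{Wreath products and rich subgroups}\label{sec-rich}

Fix $t\in\{1,2\}$ not divisible by $p$. The value $t=2$ is needed only for Theorem~\ref{thm-schur}. Groups act on the left, and $\dd(H)$ denotes the least number of generators of a group $H$.

\subsection{Layers}
For $k\geq0$ let
\[
\Omega_k:=\mathbb Z/t\mathbb Z\times\Fp^k,\qquad m_k:=|\Omega_k|=tp^k,
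\]
and let $A_k$ be the space of all functions $\Omega_k\to\Fp$. We identify $\Omega_{k+1}$ with $\Omega_k\times\Fp$ and call the points $(v,z)$ the children of $v$. Note that $\sum_{k<n}m_k\leq m_n$.

Let $W_0=\mathbb Z/t\mathbb Z$ act regularly on $\Omega_0$. Given the action of $W_k$ on $\Omega_k$, and hence on $A_k$, let $W_{k+1}:=A_k\rtimes W_k$ act on $\Omega_{k+1}$ by
\[
(a,g)\cdot(v,z)=\big(gv,\,z+a(gv)\big).
\]
For a subgroup $E\subset W_n$ and $k\leq n$, write $E_k$ for its image in $W_k$. For $0\leq k<n$, the $k$-th \emph{layer} of $E$ is
\[
L_k(E):=E_{k+1}\cap A_k=\ker(E_{k+1}\to E_k).
\]
It is an $E$-submodule of $A_k$.

\begin{defn}\label{defn-rich}
Let $0<\beta\leq1$ and $c\geq0$. A level $k<n$ is \emph{$\beta$-good} for $E\subset W_n$ if $\dim L_k(E)\geq\beta m_k$. The group $E$ is \emph{$(\beta,c)$-rich} if it is transitive on $\Omega_n$ and, for each $1\leq j\leq n$, at least $\beta j-c$ of the levels $n-j,\dots,n-1$ are $\beta$-good. When $c=0$ we say that $E$ is \emph{$\beta$-rich}.
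\end{defn}

Richness is preserved by conjugation in $W_n$ and by decreasing $\beta$. If $E\subset W_n$ is $\beta$-rich and $n\geq1$, then the level $n-1$ is $\beta$-good, and $E_k$ is $(\beta,h)$-rich whenever $n-h\leq k\leq n$.

\subsection{Rich quotients of groups with a large action}

\begin{prop}\label{prop-reduction}
Let $\wG$ be a profinite group with an open normal pro-$p$ subgroup $G$ of index $t$. If $G$ has a large action, then there is $\beta>0$ such that, for infinitely many $n$, some homomorphism $\wG\to W_n$ has $\beta$-rich image.
\end{prop}

\begin{proof}
Induce the given action on the $q$-ary tree to an action of $\wG$ on a disjoint union of $t$ copies of that tree. Level $k$ now has $tq^k$ vertices, and all vertex stabilizers lie in $G$. For $k\geq 1$ put
\[
a_k:=\frac{1}{tq^k}\log_p\frac{|\wG(k)|}{|\wG(k-1)|}.
\]
By largeness, there is $0<\alpha\leq 1$ with $\sum_{k=1}^na_kq^{k-n}\geq\alpha$ for all large $n$. Summing over $n\leq N$ gives $\liminf_N\frac1N\sum_{k=1}^Na_k\geq\alpha/2$.

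For a vertex $v$, let $C(v)$ be the kernel of the action of $\wG$ on the orbit of $v$. If $v$ has parent $v'$, put
\[
\kappa(v):=\frac{\log_p|C(v'):C(v)|}{|\wG:\wG_v|}.
\]
The $p$-group $C(v')/C(v)$ acts faithfully on the orbit of $v$, so $0\leq\kappa(v)\leq1$. The kernel of $\wG(k)\to\wG(k-1)$ embeds in the product of the groups $C(v')/C(v)$, with one factor for each orbit on level $k$. Hence the mean of $\kappa$ on level $k$ is at least $a_k$. Applying the reverse Fatou lemma to a uniformly random ray, we find a ray $v_0,v_1,\dots$ with
\[
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\kappa(v_k)\geq\frac\alpha2.
\]
The set $I:=\{k:\kappa(v_k)\geq\alpha/4\}$ therefore has upper density at least $\alpha/4$.

Each index $|\wG_{v_{k-1}}:\wG_{v_k}|$ is a power of $p$ and is at most $q$. Delete repetitions from this chain of stabilizers, and refine it to a chain $G=U_0\supset U_1\supset\cdots$ in which each term is normal of index $p$ in the preceding one. The new chain is infinite because $I$ is infinite, and it passes from $\wG_{v_{k-1}}$ to $\wG_{v_k}$ in at most $q$ steps. The Kaloujnine--Krasner embedding gives compatible homomorphisms $\wG\to W_n$ under which $\Omega_n\cong\wG/U_n$. The $i$-th layer $L_i$ of the image is the quotient of the normal core of $U_i$ in $\wG$ by that of $U_{i+1}$.

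Let $k\in I$. The product of the orders $|L_i|$ over the steps between $\wG_{v_{k-1}}$ and $\wG_{v_k}$ equals $|C(v_{k-1}):C(v_k)|$. So one of these steps satisfies
\[
\dim L_i\geq\frac{\alpha}{4q}\,|\wG:\wG_{v_k}|\geq\frac{\alpha}{4q}\,m_i,
\]
and it has $i<qk$. With $\beta:=\alpha/(8q)$, the $\beta$-good levels thus have upper density at least $2\beta$. Let $g(n)$ be the number of $\beta$-good levels less than $n$. Then $g(n)-\beta n$ is unbounded above, so for infinitely many $n$ it is at least as large as all its previous values. For such $n$ we have $g(n)-g(n-j)\geq\beta j$ for all $j\leq n$, which is the required property.
\end{proof}

\section{Submodules and stabilizers}\label{sec-modules}

In this section, $E\subset W_n$ is transitive and $L_k:=L_k(E)$. We show that, when $E$ is rich, each submodule of $A_n$ is well approximated by data taken from a list of polynomial length. We also show that point stabilizers have few generators.

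\subsection{Pointwise products}
For subspaces $X,Y\subset A_k$, let $X*Y$ be the span of the pointwise products of their elements, and let
\[
\St(X):=\{f\in A_k: fX\subset X\}.
\]
This is a unital subalgebra of $A_k$, so it consists of all functions that are constant on the parts of some partition of $\Omega_k$. We use the following linear analogue of Kneser's addition theorem, due to Mirandola and Z\'emor.

\begin{thm}[{\cite[Thm.~3.3]{MZ}}]\label{thm-kneser}
For non-zero subspaces $X,Y\subset A_k$ we have
\[
\dim(X*Y)\geq\dim X+\dim Y-\dim\St(X*Y).
\]
\end{thm}

\begin{defn}
An $E$-submodule $D\subset A_k$ is \emph{$b$-split} if $\Omega_k$ has an $E$-invariant partition into blocks $B$ of size at most $b$ such that $D=\bigoplus_B(D\cap\Fp^B)$. Here $\Fp^B$ denotes the functions supported on $B$.
\end{defn}

The submodules $0$ and $A_k$ are $1$-split. If $D$ is $b$-split, then $A_k/D$ is induced from a module of dimension at most $b$ for the stabilizer of a block.

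\begin{lemma}\label{lem-split}
Suppose that the level $k$ is $\beta$-good, and let $0<\eta\leq\beta/2$. Let $C,C'\subset A_k$ be $E$-submodules with $L_k*C\subset C'$ and $\dim C'\leq\dim C+\eta m_k$. Then $C$ lies in a $(2/\beta)$-split submodule $D$ with $\dim D\leq\dim C+\eta m_k$.
\end{lemma}

\begin{proof}
We may assume that $C\neq0$. Put $X:=L_k*C$. By Theorem~\ref{thm-kneser},
\[
\dim\St(X)\geq\dim L_k+\dim C-\dim C'\geq\beta m_k/2.
\]
The partition defined by $\St(X)$ is $E$-invariant, so its parts have equal size, which is at most $2/\beta$. Hence $D:=\St(X)*C$ is a $(2/\beta)$-split submodule containing $C$, and $L_k*D=X$.

By transitivity, the functions in $L_k$ have no common zero. After extension of scalars to $\overline{\mathbb F}_p$, the space $L_k$ therefore contains a nowhere vanishing function, and multiplication by this function embeds $D$ in $X$. Thus $\dim D\leq\dim X\leq\dim C'$.
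\end{proof}

\subsection{Leading coefficients}
We use polynomial coordinates, following Kaloujnine \cite{Kal}. For $k<n$, each $f\in A_{k+1}$ has a unique expression
\[
f(v,z)=\sum_{e=0}^{p-1}f_e(v)z^e,\qquad f_e\in A_k.
\]
The functions of degree at most $e$ in $z$ form a $W_{k+1}$-submodule $A_{k+1}^{\leq e}$. The map $f\mapsto f_e$ identifies $A_{k+1}^{\leq e}/A_{k+1}^{\leq e-1}$ with the module $A_k$, where $A_{k+1}^{\leq-1}=0$. For an $E$-submodule $C\subset A_{k+1}$, let
\[
C_e:=\{f_e: f\in C\cap A_{k+1}^{\leq e}\}.
\]
These are $E$-submodules of $A_k$, and
\begin{equation}\label{eq-leading}
\dim C=\sum_{e=0}^{p-1}\dim C_e,\qquad L_k*C_e\subset C_{e-1}\quad(1\leq e\leq p-1).
\end{equation}
To check the inclusion, take $a\in L_k$ and $f\in C\cap A_{k+1}^{\leq e}$. Then $f(v,z)-f(v,z-a(v))$ lies in $C\cap A_{k+1}^{\leq e-1}$, and its coefficient of $z^{e-1}$ is $e\,af_e$.

We now iterate this construction. To each word $w$ of length $|w|\leq n$ in the letters $0,\dots,p-1$ we attach submodules $Y_w\subset X_w\subset A_n$ and an isomorphism $X_w/Y_w\cong A_{n-|w|}$. For the empty word, $X_w=A_n$ and $Y_w=0$. For a word $we$, the submodules $X_{we}$ and $Y_{we}$ are the preimages in $X_w$ of $A_{n-|w|}^{\leq e}$ and $A_{n-|w|}^{\leq e-1}$. If $M\subset A_n$ is an $E$-submodule, let $M(w)\subset A_{n-|w|}$ be the image of $M\cap X_w$. Then $M(we)=M(w)_e$.

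For $K\leq n$, a \emph{cut of depth $K$} is a set $\cW$ of words of length at most $K$ that contains exactly one prefix of every word of length $K$. In lexicographic order, the modules $X_w/Y_w$, $w\in\cW$, are the successive quotients of a filtration of $A_n$. Consequently,
\begin{equation}\label{eq-cut}
\dim M=\sum_{w\in\cW}\dim M(w).
\end{equation}

\begin{defn}
A \emph{$(K,b)$-frame} for $E$ consists of a cut $\cW$ of depth $K$ and a $b$-split submodule $D_w\subset A_{n-|w|}$ for each $w\in\cW$. Its \emph{size} is $\sum_{w\in\cW}\dim D_w$. The frame \emph{encloses} $M$ if $M(w)\subset D_w$ for all $w\in\cW$.
\end{defn}

\begin{rmk}\label{rmk-frames}
A $b$-split submodule $D$ is determined by one block $B$ and the subspace $D\cap\Fp^B$. A cut of depth $K$ has at most $p^K$ words. So the number of $(K,b)$-frames for $E$ is bounded by a polynomial in $m_n$ that depends only on $p$, $K$ and $b$.
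\end{rmk}

The martingale argument in the next proof is adapted from Ar\i kan's proof of channel polarization \cite{Ari}.

\begin{prop}\label{prop-frame}
Given $\beta$, $c$ and $\eps>0$, there is $K$ with the following property. If $n\geq K$ and $E\subset W_n$ is $(\beta,c)$-rich, then every $E$-submodule $M\subset A_n$ is enclosed by a $(K,2/\beta)$-frame of size at most $\dim M+\eps m_n$.
\end{prop}

\begin{proof}
Put $\eta:=\min\{\eps,\beta\}/2$, and choose $K$ with
\begin{equation}\label{eq-K}
\eta\,(\beta K-c)\geq2+2p/\eta^2.
\end{equation}
For a word $w$, let $\theta(w):=\dim M(w)/m_{n-|w|}\in[0,1]$. Choose a word of length $K$ uniformly at random, and let $w_j$ be its prefix of length $j$. By \eqref{eq-leading}, the sequence $\theta(w_j)$ is a martingale. Its increments are orthogonal, so
\[
\sum_{j=0}^{K-1}\mathbb E\big[(\theta(w_{j+1})-\theta(w_j))^2\big]\leq1.
\]
Call $w$ \emph{balanced} if the $p$ numbers $\theta(we)$ differ pairwise by at most $\eta$. If $w_j$ is not balanced, the conditional variance of the next increment is at least $\eta^2/(2p)$. Hence the expected number of $j<K$ with $w_j$ not balanced is at most $2p/\eta^2$.

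Let $J$ be the set of $0\leq j<K$ for which the level $n-j-1$ is $\beta$-good. Then $|J|\geq\beta K-c$. Say that a \emph{success} occurs at $j$ if $j\in J$, the word $w_j$ is balanced, and the next letter is non-zero. We stop at $w_{j+1}$ if the first success occurs at $j$, and we stop at $w_K$ if there is no success. The words at which we can stop form a cut $\cW$ of depth $K$, and we stop at $w\in\cW$ with probability $p^{-|w|}=m_{n-|w|}/m_n$.

Each $j\in J$ with $w_j$ balanced yields a success with conditional probability $1-1/p\geq1/2$. So the expected number of such $j$ that are not preceded by a success is at most $2$. If there is no success, then each $j\in J$ is either of this kind or has $w_j$ not balanced. By Markov's inequality and \eqref{eq-K},
\[
\mathbb P(\text{no success})\leq\frac{2+2p/\eta^2}{|J|}\leq\eta.
\]

Suppose that $w=ue\in\cW$ ends with a success. Then the level $k=n-|w|$ is $\beta$-good, $u$ is balanced, and $e\geq1$. By \eqref{eq-leading}, Lemma~\ref{lem-split} applies to $C=M(u)_e$ and $C'=M(u)_{e-1}$. It gives a $(2/\beta)$-split submodule $D_w\supset M(w)$ with $\dim D_w-\dim M(w)\leq\eta m_k$. For the remaining $w\in\cW$, take $D_w:=A_{n-|w|}$. By \eqref{eq-cut}, the resulting frame has size at most $\dim M+2\eta m_n$.
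\end{proof}

\subsection{Generators of stabilizers}
We need the following special case of a theorem of Bryant, Kov\'acs and Robinson on induced modules; see also \cite{Tra} for explicit constants.

\begin{thm}[\cite{BKR}]\label{thm-BKR}
There is a constant $b_0$ with the following property. If a finite $p$-group acts transitively on a set $O$ of size $p^j$, where $j\geq1$, then every submodule of the permutation module $\Fp^O$ can be generated by at most $b_0|O|/\sqrt j$ elements.
\end{thm}

\begin{lemma}\label{lem-stab}
Fix $\beta$ and $c$. Let $\wE\subset W_{n+1}$ be a subgroup whose image $E\subset W_n$ is $(\beta,c)$-rich, and let $v\in\Omega_l$ with $l\leq n$. Then $\dd(\wE_v)=o(m_n)$ as $n\to\infty$, uniformly in $\wE$, $l$ and $v$.
\end{lemma}

\begin{proof}
The group $P:=\wE_v$ fixes a point of $\Omega_0$, so it is a $p$-group. We first show that most of its orbits on the lowest levels are long. Put $h:=\lfloor\sqrt n\rfloor$, and let $I$ be the set of $\beta$-good levels $i$ of $E$ with $n/2\leq i<n-h$. Then $j:=|I|\geq\beta\lfloor n/2\rfloor-c-h$, which tends to infinity.

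Fix $i\in I$. The orbit of $v$ under $\ker(\wE\to W_i)$ has at most $p^n$ points, so $L_i(P)$ has codimension at most $n$ in $L_i(E)$. Let $Z_i\subset\Omega_i$ be the set of common zeros of $L_i(P)$. The restriction of $L_i(E)$ to $Z_i$ then has dimension at most $n$. On the other hand, there is a set $S\subset\Omega_i$ with $|S|\geq\beta m_i$ such that restriction maps $L_i(E)$ onto $\Fp^S$. Every $E$-translate of $S$ has the same property. By averaging, one of the translates meets $Z_i$ in at least $\beta|Z_i|$ points. Therefore $|Z_i|\leq n/\beta$.

If $u\in\Omega_i\setminus Z_i$, then some element of $P$ fixes $u$ and permutes its children cyclically. So the $P$-orbit of a child of $u$ is $p$ times as long as that of $u$. It follows that, for $n-h\leq k\leq n$, a point of $\Omega_k$ has a $P$-orbit of size at least $p^j$, unless it has an ancestor in some $Z_i$. The proportion of points with such an ancestor is at most $n^2\beta^{-1}p^{-n/2}$.

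Restricting functions to the $P$-orbits $O\subset\Omega_k$ one after another, we obtain a filtration of $L_k(P)$ whose quotients are submodules of the modules $\Fp^O$. We apply Theorem~\ref{thm-BKR} to the long orbits and use the bound $|O|$ for the others. This shows that, for $n-h\leq k\leq n$, the $P$-module $L_k(P)$ is generated by at most $\gamma m_k$ elements, where $\gamma:=b_0/\sqrt j+n^2\beta^{-1}p^{-n/2}$. Lifts of module generators of all the layers generate $P$. Hence
\[
\dd(P)\leq\sum_{k<n-h}m_k+\gamma\sum_{k=n-h}^nm_k\leq(p^{-h}+2\gamma)\,m_n=o(m_n).\qedhere
\]
\end{proof}

\section{Counting rich subgroups}\label{sec-count}

Our goal in this section is the following estimate.

\begin{thm}\label{thm-count}
Fix $d\geq1$, $\beta$ and $\eps>0$. For all sufficiently large $n$,
\[
\sum_E|E|\leq p^{\eps m_n}\,|W_n|,
\]
where the sum is over the $\beta$-rich subgroups $E\subset W_n$ with $\dd(E)\leq d$.
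\end{thm}

We prove it by counting homomorphisms from the abstract free group $\cF$ of rank $d$, one level at a time.

\subsection{Lifting an action by one level}
Let $\rho\colon\cF\to W_n$ be a homomorphism. Its lifts to $W_{n+1}$ are the maps $g\mapsto(\chi(g),\rho(g))$, where $\chi\colon\cF\to A_n$ is a cocycle, that is, $\chi(gg')=\chi(g)+g\chi(g')$. The $n$-th layer of the image of such a lift is
\[
M_\chi:=\chi(\ker\rho).
\]

\begin{prop}\label{prop-lifts}
Fix $d\geq1$, $\beta$, $c$ and $\eps>0$. For all sufficiently large $n$, every $\rho\colon\cF\to W_n$ with $(\beta,c)$-rich image, and every $\mu\geq0$, the number of cocycles $\chi\colon\cF\to A_n$ with $\dim M_\chi\leq\mu$ is at most
\[
p^{(d-1)\mu+(1+\eps)m_n}.
\]
\end{prop}

The proof has three steps:
\begin{enumerate}
\item We fix a frame enclosing $M_\chi$. This gives a filtration of $A_n$ whose quotients are of two kinds.
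\item We reveal $\chi$ along the filtration. On quotients of one kind, the choices are cocycles of a finite group, and Lemma~\ref{lem-stab} shows that there are few of them.
\item We multiply the numbers of choices and sum over the frames.
\end{enumerate}

\begin{proof}
\textbf{Step 1.} Put $E:=\rho(\cF)$, $m:=m_n$ and $b:=2/\beta$. Let $K$ be given by Proposition~\ref{prop-frame} with $\eps/(2d)$ in place of $\eps$. Fix a $(K,b)$-frame $(\cW,(D_w))$ of size $\mu'\leq\mu+\eps m/(2d)$, and let $\cX$ be the set of cocycles $\chi$ such that this frame encloses $M_\chi$.

Between $Y_w$ and $X_w$ insert the preimage of $D_w$. This gives a filtration by $E$-submodules
\[
A_n=V_0\supset V_1\supset\dots\supset V_N=0,\qquad N\leq2p^K.
\]
We call its quotients $D_w$ \emph{inner} and its quotients $A_{n-|w|}/D_w$ \emph{outer}. Their total dimensions are $\mu'$ and $m-\mu'$, respectively. The condition that the frame encloses $M_\chi$ says that
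\begin{equation}\label{eq-outer}
M_\chi\cap V_i\subset V_{i+1}\quad\text{whenever }V_i/V_{i+1}\text{ is outer}.
\end{equation}

\textbf{Step 2.} Let $\cX_i$ be the set of reductions modulo $V_i$ of the elements of $\cX$. We bound the fibers of $\cX_{i+1}\to\cX_i$. Fix $\chi_0\in\cX$ and put $V:=V_i/V_{i+1}$. If $\chi\in\cX$ is congruent to $\chi_0$ modulo $V_i$, then its reduction modulo $V_{i+1}$ is determined by the cocycle
\[
\psi:=(\chi-\chi_0)\bmod V_{i+1}\colon\ \cF\to V.
\]
If $V$ is inner, we use the fact that there are $|V|^d$ cocycles $\cF\to V$.

Suppose that $V=A_k/D_w$ is outer, where $k=n-|w|$. Let $\wE\subset W_{n+1}$ be the image of the lift $(\chi_0,\rho)$. If $g$ lies in the kernel of this lift, then $g\in\ker\rho$ and $\chi_0(g)=0$. Thus $\chi(g)\in M_\chi\cap V_i$, and $\psi(g)=0$ by \eqref{eq-outer}. So $\psi$ factors through $\wE$, and the number of possible $\psi$ is at most $|V|\cdot|H^1(\wE,V)|$.

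The module $V$ is induced from a module $V'$ of dimension at most $b$ for the stabilizer $S\subset\wE$ of a block $B\subset\Omega_k$ with $|B|\leq b$. For $v\in B$, the subgroup $\wE_v$ has index at most $b$ in $S$. Shapiro's lemma and Lemma~\ref{lem-stab} give
\[
\dim H^1(\wE,V)=\dim H^1(S,V')\leq b\,\dd(S)\leq b\,\big(\dd(\wE_v)+b\big)=o(m),
\]
uniformly in $\rho$, in $\chi_0$ and in the frame.

\textbf{Step 3.} Since $N$ is bounded, multiplying the bounds for the fibers gives
\[
|\cX|\leq p^{d\mu'+(m-\mu')+o(m)}\leq p^{(d-1)\mu+(1+\eps/2)m+o(m)}.
\]
By Proposition~\ref{prop-frame}, every cocycle with $\dim M_\chi\leq\mu$ belongs to one of the sets $\cX$. By Remark~\ref{rmk-frames}, there are $p^{o(m)}$ such sets. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-count}}
Choose $h\geq1$ with $dp^{-h}\leq\eps/3$. For $n-h\leq k\leq n$, let $\mathcal H_k$ be the set of homomorphisms $\cF\to W_k$ that lift to a homomorphism $\cF\to W_n$ with $\beta$-rich image. Their images are $(\beta,h)$-rich. Put
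\[
\Sigma_k:=\sum_{\rho\in\mathcal H_k}|\rho(\cF)|^{1-d}.
\]
For $k=n-h$ we have the trivial estimate
\[
\Sigma_{n-h}\leq|W_{n-h}|^d\leq t^dp^{dm_{n-h}}\leq t^dp^{\eps m_n/3}.
\]
A lift of $\rho\in\mathcal H_k$ whose new layer has dimension $\mu$ has an image of order $p^\mu|\rho(\cF)|$. Apply Proposition~\ref{prop-lifts} with $c=h$ and with $\eps/3$ in place of $\eps$, and sum over $0\leq\mu\leq m_k$. For large $n$ this gives
\[
\Sigma_{k+1}\leq(m_k+1)\,p^{(1+\eps/3)m_k}\,\Sigma_k,\qquad n-h\leq k<n.
\]
As $p^{m_k}=|W_{k+1}|/|W_k|$ and $\sum_{k<n}m_k\leq m_n$, we obtain
\begin{equation}\label{eq-sigma}
\Sigma_n\leq t^d\,m_n^h\,p^{2\eps m_n/3}\,|W_n|.
\end{equation}

Now let $E\subset W_n$ be $\beta$-rich with $\dd(E)\leq d$, and let $H:=\ker(E\to W_0)$. This is a normal $p$-subgroup with at most $td$ generators. Hence $\Phi(H)\subset\Phi(E)$ and $|E:\Phi(H)|\leq tp^{td}$. Multiplying the entries of a generating $d$-tuple of $E$ by elements of $\Phi(H)$ gives another generating tuple. So there are at least $(tp^{td})^{-d}|E|^d$ surjections $\cF\to E$, and they contribute at least $(tp^{td})^{-d}|E|$ to $\Sigma_n$. Together with \eqref{eq-sigma}, this proves the theorem for large $n$. \qed

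\section{Random presentations}\label{sec-random}

\subsection{A first moment criterion}
As is usual in the study of Cohen--Lenstra distributions, we describe a random group through the expected numbers of its surjections onto finite groups.

\begin{prop}\label{prop-criterion}
Let $\wG$ be a random profinite group that is generated by $d$ elements and has an open normal pro-$p$ subgroup $G$ of index $t$. Suppose that there are $C,\delta>0$ such that, for all $n\geq1$ and all transitive $E\subset W_n$, the expected number of surjections $\wG\to E$ is at most
\[
C\,|E|\,|L_{n-1}(E)|^{-\delta}.
\]
Then almost surely $G$ has no large action.
\end{prop}

\begin{proof}
Fix a rational $\beta\in(0,1]$, and let $N_n$ be the number of homomorphisms $\wG\to W_n$ with $\beta$-rich image. A $\beta$-rich group $E$ has $\dim L_{n-1}(E)\geq\beta m_n/p$. Theorem~\ref{thm-count} with $\eps:=\delta\beta/(2p)$ therefore gives
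\[
\mathbb E[N_n]\leq C\,p^{-\eps m_n}\,|W_n|\qquad\text{for large }n.
\]
The centralizer of a transitive group of degree $m_n$ has order at most $m_n$. So if $N_n>0$, conjugation by $W_n$ shows that $N_n\geq|W_n|/m_n$. By Markov's inequality,
\[
\mathbb P(N_n>0)\leq C\,m_n\,p^{-\eps m_n}.
\]
These bounds are summable. By the Borel--Cantelli lemma, almost surely $N_n=0$ for all large $n$. This holds for all rational $\beta$ simultaneously, and Proposition~\ref{prop-reduction} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
Take $t=1$. There are at most $|E|^d$ surjections from $\Gamma$ onto a finite group $E$. Each of them kills $w_1,\dots,w_r$ with probability $|E|^{-r}$. So the expected number of surjections $\Gamma/\ncl{w_1,\dots,w_r}\to E$ is at most $1$, and Proposition~\ref{prop-criterion} applies with $C=\delta=1$. \qed

\subsection{Proof of Theorem~\ref{thm-schur}}
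Take $t=2$. The group $\widetilde F:=F\rtimes\langle\sigma\rangle$ is generated by the $d+1$ involutions $\sigma,\sigma x_1,\dots,\sigma x_d$. The automorphism $\sigma$ inverts each relator in \eqref{eq-schur}, so $\wG_s:=G_s\rtimes\langle\sigma\rangle$ is the quotient of $\widetilde F$ by the same relators.

Let $E\subset W_n$ be a transitive subgroup that is a quotient of $\widetilde F$. Put $H:=\ker(E\to W_0)$ and $L:=L_{n-1}(E)$. The group $H$ has odd order and index $2$. By Sylow's theorem, all involutions of $E$ are conjugate. If $\tau$ is one of them, their number is $\iota:=|H:C_H(\tau)|$.

A surjection $\phi\colon\widetilde F\to E$ maps $F$ onto $H$, and it maps the $d+1$ generators to involutions. So there are at most $\iota^{d+1}$ surjections. The relator $s_j^{-1}\sigma(s_j)$ lies in $\ker\phi$ exactly when $\phi(s_j)$ commutes with $\phi(\sigma)$, and this has probability $1/\iota$. Since $r\geq d$, the expected number of surjections $\wG_s\to E$ is at most
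\begin{equation}\label{eq-iota}
\iota^{d+1-r}\leq\iota\leq|E|/|C_L(\tau)|.
\end{equation}

It remains to bound $C_L(\tau)$ from below. The group $E$ is generated by $d+1$ conjugates of $\tau$. The intersection of their $(-1)$-eigenspaces in $L$ has codimension at most $(d+1)\dim C_L(\tau)$. Every element of $H$ is a product of an even number of these generators, so $H$ acts trivially on this intersection. As $H$ has two orbits on $\Omega_{n-1}$, the intersection has dimension at most $2$. Hence
\[
\dim C_L(\tau)\geq\frac{\dim L-2}{d+1}.
\]
By \eqref{eq-iota}, Proposition~\ref{prop-criterion} applies to the $(d+1)$-generated group $\wG_s$, with $C=p^2$ and $\delta=1/(d+1)$. The last assertion of the theorem follows because $\Phi(F)^r$ is open in $F^r$. \qed

\subsection{Proof of Corollary~\ref{cor-GS}}
Let $\Gamma$ have a presentation on $d$ generators that satisfies \eqref{eq-GS}. Choose $k$ so large that the left-hand side of \eqref{eq-GS} stays negative when $d\tau^k$ is added to it. The $k$-th Zassenhaus subgroup of the free pro-$p$ group has an open image in $\Gamma$. By Theorem~\ref{thm-main}, this image contains elements $w_1,\dots,w_d$ such that $\Gamma/\ncl{w_1,\dots,w_d}$ has no large action. This quotient is Golod--Shafarevich by the choice of $k$, which proves \ref{cor-i}. For \ref{cor-ii}, apply \ref{cor-i} to the tower group of $K$, which is finitely presented, and take the fixed field of $\ncl{w_1,\dots,w_d}$. \qed

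\section{Presentations with few relators}\label{sec-few}

With few relators, an action has so many lifts that Proposition~\ref{prop-lifts} forces one of them to have a large new layer.

\begin{proof}[Proof of Theorem~\ref{thm-few}]
Take $t=1$. The closure of the $p$-Basilica group is a $2$-generated pro-$p$ group of positive Hausdorff dimension \cite{DFNT}, so $F$ has a large action. By Proposition~\ref{prop-reduction}, there is $\beta>0$ such that $F$ maps onto a $\beta$-rich subgroup of $W_n$ for infinitely many $n$. We may assume that $(d-1)\beta\leq1/2$. Fix such a homomorphism $\rho_{n_0}\colon F\to W_{n_0}$, with $n_0$ so large that Proposition~\ref{prop-lifts} holds for $c=0$, $\eps=1/4$ and all $n\geq n_0$. Put $N:=\ker\rho_{n_0}$, and let $w_1,\dots,w_r\in N$ with $r\leq d-2$.

Suppose that $n\geq n_0$, and that $\rho_n\colon F\to W_n$ has $\beta$-rich image and kills every $w_j$. Since $W_{n+1}$ is a $p$-group, the continuous cocycles $F\to A_n$ correspond bijectively to the cocycles of the dense abstract free subgroup $\cF$. They form a space of dimension $dm_n$. The lift given by $\chi$ kills $w_j$ exactly when $\chi(w_j)=0$, which amounts to $m_n$ linear conditions. So at least $p^{(d-r)m_n}\geq p^{2m_n}$ lifts kill all the relators.

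By Proposition~\ref{prop-lifts}, at most $p^{7m_n/4}$ lifts have $\dim M_\chi\leq\beta m_n$. Hence there is a lift $\rho_{n+1}$ that kills the relators and for which the level $n$ is $\beta$-good. Its new layer is a non-zero submodule of $A_n$, so it has no common zero, and $\rho_{n+1}(F)$ is transitive on $\Omega_{n+1}$. Among its last $j$ levels, at least $1+\beta(j-1)\geq\beta j$ are $\beta$-good. Thus $\rho_{n+1}(F)$ is again $\beta$-rich.

By induction we obtain a compatible sequence $(\rho_n)_{n\geq n_0}$. It defines a level-transitive action of $F/\ncl{w_1,\dots,w_r}$ on the $p$-ary tree with $\log_p|\rho_{n+1}(F)|\geq\beta p^n$ for all $n\geq n_0$. This action is large.
\end{proof}

\end{document}
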